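# On the completeness of high-dimensional sign tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial sign tests are valid under much weaker assumptions than Gaussian tests, and in fixed dimension they pay for this with a loss of power. We show that in high dimension the loss vanishes for all tests and all alternatives at once. Given any level-$\alpha$ test of sphericity for $n$ Gaussian observations in $\mathbb R^p$, we construct a sign test that has level $\alpha$ under every spherical distribution. At every shape matrix and under every radial law, its power is at least the Gaussian power minus $O(\sqrt{\log m/m})$, where $m=\min(n,p)$. The worst-case loss tends to zero if and only if $m\to\infty$, and the exponent $1/2$ cannot be improved. The proof rests on a randomization that turns signs with shape matrix $V$ into a sample within total variation distance $C\|V-I\|_{\rm F}\sqrt{n+p}/p$ of a Gaussian one. We also treat location and, with the help of a pilot sample, composite hypotheses that require whitening.

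**Keywords:** asymptotic equivalence; complete class; high-dimensional tests; sign tests; universal asymptotics.

## 1. Introduction

Spatial sign tests use observations $X_1,\dots,X_n\in\mathbb R^p$ only through the directions $U_i=X_i/\|X_i\|$. Under spherical symmetry these directions are uniform on the sphere, so the tests are distribution-free and need no moments. For fixed $p$, discarding the lengths has a cost. At the Gaussian, the sign test of sphericity has asymptotic relative efficiency $p/(p+2)$; see Hallin and Paindaveine [13].

Paindaveine and Verdebout [19] proved that the classical sign tests remain valid *universally*, that is, whenever $\min(n,p)\to\infty$. Their theorems concern null distributions. Their motivation, however, was the heuristic that the signs should carry all relevant information as $p\to\infty$. They also left open the effect of whitening data that are not spherical.

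Later work has studied power for particular statistics or particular alternatives. Zou *et al.* [24] and Wang, Peng and Li [22] obtained the power of quadratic sign statistics. Cutting, Paindaveine and Verdebout [6] showed that the Rayleigh test is optimal among invariant tests against Fisher–von Mises–Langevin alternatives. Axial alternatives are treated in [7] and in Jiang and Pham [14]. Li *et al.* [15] derived limit theorems for the spectrum of the sign covariance matrix, and Zhang, Cheng and Singer [23] compared Tyler's estimator with the sample covariance matrix in operator norm. The monograph of Feng [12] collects many sum-type, max-type and adaptive sign procedures, each with its own analysis.

Meanwhile, the Gaussian theory has produced different optimal tests for dense alternatives (Cai and Ma [4]), spiked alternatives (Onatski, Moreira and Hallin [18]) and sparse alternatives (Berthet and Rigollet [2]). This raises a general question: can *some* Gaussian test, against *some* alternatives, keep an advantage over all sign tests?

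In this paper we show that it cannot. Every Gaussian test of sphericity is matched, uniformly over the whole parameter space, by a sign test with guaranteed finite-sample level. Sign tests therefore form an asymptotically essentially complete class. This holds exactly when $\min(n,p)\to\infty$, the condition of [19]. To our knowledge, no comparison covering all tests was available in any high-dimensional regime.

The fixed-$p$ efficiency does not imply this result. Signs lose a fraction of order $1/p$ of the information. An alternative at the detection boundary $\|V-I\|_{\rm F}^2\asymp p/n$ carries total information of order $p$, so the loss is of order one and cannot be ignored. We show that its effect disappears once the sample is rotated at random.

Several ingredients are borrowed. Attaching independent chi-distributed lengths to uniform directions is classical, and random rotations of a sample appear in the reductions of Brennan and Bresler [3]. We use Lindeberg's replacement argument with an induction in the spirit of Bergström [1]. Our screening step resembles the power enhancement device of Fan, Liao and Yao [11]. One of our lower bounds is inspired by the random polytopes of Nazarov [17].

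In Section 2.1 we state the total variation bound. Section 2.2 contains the completeness theorem and its converse. Sections 2.3 and 2.4 deal with location and whitening, and Section 3 gives applications. All theorems are proved in the Appendix.

## 2. Sign tests versus Gaussian tests

Throughout, $n,p\ge2$, $m=\min(n,p)$ and $\alpha\in(0,1)$. The letters $C,C_0,C_1,C_2$ denote absolute constants, and $C$ may change from line to line. Let $\mathcal V_p$ be the set of *shape matrices*, that is, positive semidefinite $p\times p$ matrices with trace $p$. For a nonzero positive semidefinite $\Sigma$, put $[\Sigma]=p\Sigma/\operatorname{tr}\Sigma$.

The observations have *elliptical directions with shape* $V\in\mathcal V_p$ if
$$X_i=R_iV^{1/2}W_i,\qquad i=1,\dots,n,$$
where the $W_i$ are i.i.d. uniform on the unit sphere $\mathcal S^{p-1}$. The $R_i$ are arbitrary positive random variables, which may depend on each other and on the $W_i$.

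Let $U$ be the $n\times p$ matrix whose rows are the signs. Its law $P_V$ depends on $V$ only. Let $G_V$ be the law of an $n\times p$ matrix with i.i.d. $\mathcal N(0,V)$ rows. A *test* is a measurable function with values in $[0,1]$, so randomization is allowed, and a *sign test* is a test that depends only on the signs. Rejection probabilities are written $G_V[\phi]$ and $P_V[\phi]$.

### 2.1. Turning signs into a Gaussian sample

Independently of the data and of each other, draw $\rho_1,\dots,\rho_n$ with $\rho_i^2\sim\chi^2_p$, and a Haar-distributed orthogonal $n\times n$ matrix $H$. Put
$$X^*=H\operatorname{diag}(\rho_1,\dots,\rho_n)\,U. \tag{2.1}$$
If $V=I$, then $X^*$ has law $G_I$ exactly. The following result controls all other shapes.

**Theorem 2.1.** *For all $n,p$ and $V\in\mathcal V_p$, the law of $X^*$ under $P_V$ satisfies*
$$d_{\rm TV}\big(\mathcal L(X^*),G_V\big)\le C\,\frac{\sqrt{n+p}}{p}\,\|V-I\|_{\rm F}.$$

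The randomization does not involve $V$, and signs can be computed from Gaussian data. Hence the experiments $(P_V)$ and $(G_V)$ are asymptotically equivalent in Le Cam's sense on Frobenius balls around $I$ of radius $o(p/\sqrt{n+p})$. On such balls, every procedure with bounded loss transfers from one experiment to the other.

The ratio of $p/\sqrt{n+p}$ to the detection radius $\sqrt{p/n}$ is of order $\sqrt m$. Thus, as $m\to\infty$, the region of equivalence extends far beyond the alternatives that are hard to detect.

### 2.2. Testing for sphericity

Consider the null hypothesis $V=I$. Our main result is the following.

**Theorem 2.2.** *For every test $\phi$ with $G_I[\phi]\le\alpha$, there is a sign test $\phi^{S}$ such that $P_I[\phi^S]\le\alpha$ and*
$$P_V[\phi^S]\ \ge\ G_V[\phi]-C\sqrt{\frac{\log m}{m}}-\frac1{\alpha m}\qquad\text{for all }V\in\mathcal V_p. \tag{2.2}$$

The test is explicit:
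$$\phi^S=\psi+(1-\psi)\Big(1-\frac1{\alpha m}\Big)\,\mathrm E[\phi(X^*)\mid U]. \tag{2.3}$$
The screening test $\psi$ does not depend on $\phi$. It is a majority vote of the sphericity statistic of [19] over $\lceil\log m\rceil$ subsamples. In practice, one rejects if $\psi$ does, and otherwise applies $\phi$ to $X^*$ with a slightly reduced rejection probability.

Nothing is assumed about $\phi$, about the spectrum of $V$, or about the ratio $p/n$. The Gaussian test may even use the knowledge that $\mathrm E\|X_i\|^2=p$. If $\phi$ is scale-invariant, the trace normalization is immaterial and (2.2) covers every nonzero covariance matrix.

The theorem also covers competitors designed for heavy tails. Suppose the data are $\operatorname{diag}(\sigma_1,\dots,\sigma_n)X$, where $X\sim G_V$ and the positive $\sigma_i$ are independent of $X$ with known joint law. Averaging a test over the $\sigma_i$ gives a Gaussian test with the same power function. So sign tests match every test tailored to a Student distribution or to any other Gaussian scale mixture.

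To see that the conditions cannot be weakened, define the worst-case price of using signs,
$$\Gamma_{n,p}=\sup_{\phi}\ \inf_{\phi^S}\ \sup_{V\in\mathcal V_p}\big(G_V[\phi]-P_V[\phi^S]\big).$$
Here $\phi$ ranges over Gaussian tests and $\phi^S$ over sign tests, both of level $\alpha$.

**Theorem 2.3.** *Fix $\alpha$.*

*(i) There is $c_\alpha>0$ such that $\liminf_{n\to\infty}\Gamma_{n,p}\ge c_\alpha/\sqrt p$ for every $p$.*

*(ii) $\liminf_{p\to\infty}\Gamma_{n,p}>0$ for every $n$.*

*(iii) $\Gamma_{n,p}>0$ for all $n,p$.*

*Consequently, $\Gamma_{n,p}\to0$ along a sequence of pairs $(n,p)$ if and only if $\min(n,p)\to\infty$.*

By (i), the rate in (2.2) is optimal as a function of $m$, up to the factor $\sqrt{\log m}$. In particular, the price is of larger order than the $1/p$ suggested by the relative efficiency.

### 2.3. Testing for location

Now let the $X_i$ be i.i.d. $\mathcal N(\mu,I)$, write $\mathrm E_\mu$ for the corresponding expectation, and consider the null hypothesis $\mu=0$.

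**Theorem 2.4.** *For every test $\phi$ with $\mathrm E_0\phi\le\alpha$, there is a sign test $\phi^S$ such that $P_I[\phi^S]\le\alpha$ and*
$$\mathrm E_\mu\phi^S\ \ge\ \mathrm E_\mu\phi-C\,\frac{\sqrt{\log m}}{m^{1/4}}-\frac1{\alpha m}\qquad\text{for all }\mu\in\mathbb R^p.$$

Here the screening test is built from the Rayleigh statistic, and the rotation $H$ is not needed.

### 2.4. Testing composite hypotheses after whitening

Let $p=p_n$, and let the null hypothesis be a set $\mathcal H_n$ of positive definite shape matrices. Let $\hat V$ be a positive definite estimator computed from the signs of $N_n$ further observations. These have the same shape, and their signs are independent of $U$. Write $\tilde V=[\hat V^{-1/2}V\hat V^{-1/2}]$ for the shape after whitening.

**Theorem 2.5.** *Assume that $\min(n,p_n)\to\infty$ and that, for every $\varepsilon>0$,*
$$\sup_{V\in\mathcal H_n}\mathrm P\Big[\|\tilde V-I\|_{\rm F}>\frac{\varepsilon p}{\sqrt{n+p}}\Big]\to0. \tag{2.4}$$
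*Let $\phi_n$ be scale-invariant tests with $G_V[\phi_n]\le\alpha$ for all $V\in\mathcal H_n$. Then there are tests based on the $n+N_n$ signs whose rejection probability is at most $\alpha+o(1)$ uniformly on $\mathcal H_n$, and at least $G_V[\phi_n]-o(1)$ uniformly over all positive definite $V\in\mathcal V_p$.*

The estimator $\hat V$ has to be accurate only under the null hypothesis.

## 3. Applications

### 3.1. Power envelopes

Take any set of alternative shape matrices. By Theorem 2.2, its maximin power over sign tests and its maximin power over Gaussian tests differ by at most $C\sqrt{\log m/m}+1/(\alpha m)$. The same holds for the best average power under any prior. Gaussian detection boundaries, including their exact constants, are therefore also the boundaries for sign tests.

The construction (2.3) adds only polynomial time to the evaluation of $\phi$. Hence the efficient tests for sparse principal components in [2] have distribution-free versions with asymptotically no loss of power. By Theorem 2.4, the same is true of the higher criticism test of Donoho and Jin [8] for sparse means.

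### 3.2. Spiked alternatives

Let $V=[I+hvv']$ with $v$ uniform on $\mathcal S^{p-1}$, and let $p/n\to c\in(0,\infty)$ and $0<h<\sqrt c$. It is shown in [18] that the power of the best scale-invariant Gaussian test of level $\alpha$ converges to
$$1-\Phi\Big(\Phi^{-1}(1-\alpha)-\sqrt{-\tfrac12\{\log(1-h^2/c)+h^2/c\}}\Big),$$
where $\Phi$ is the standard normal distribution function. Sign tests are scale-invariant, so Theorem 2.2 shows that this is also their exact power envelope. It is attained under every radial law.

More generally, suppose $p\asymp n$ and $\|V-I\|_{\rm F}=O(1)$. By Theorem 2.1, the matrix $\sum_i\rho_i^2U_iU_i'$ is within total variation distance $O(n^{-1/2})$ of a Wishart matrix. Every weak limit theorem for eigenvalues or eigenvectors in this Wishart model applies to it unchanged.

### 3.3. Marginal standardization

The whitening step proposed in [19] is marginal standardization. It corresponds to taking for $\mathcal H_n$ all positive definite diagonal shapes. Let $\hat V$ be diagonal, with $\hat V_{jj}$ the geometric mean of the squared $j$th coordinates of the $N=N_n$ pilot signs.

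Under $\mathcal H_n$, the normalizing lengths contribute a factor common to all $j$. Thus $\tilde V=[\operatorname{diag}(e_1,\dots,e_p)]$, where $e_j$ is $\prod_{i\le N}|Z_{ij}|^{-2/N}$ divided by its mean and the $Z_{ij}$ are i.i.d. standard normal. The function $\Lambda(t)=\log\mathrm E|Z_{11}|^{2t}$ is smooth near zero, so
$$\operatorname{Var}e_j=\exp\big(N\{\Lambda(-2/N)-2\Lambda(-1/N)\}\big)-1=O(1/N).$$
It follows that $\|\tilde V-I\|_{\rm F}^2=O_{\rm P}(p/N)$, uniformly on $\mathcal H_n$. Condition (2.4) therefore holds as soon as
$$\frac{N}{1+n/p}\to\infty.$$
Whenever $m\to\infty$, one can take $N=o(n)$. If $n=O(p)$, any $N\to\infty$ suffices, however slowly it grows.

The results above have limits. Theorems 2.2 and 2.5 assume a specified center. We have not shown that the pilot sample can be dispensed with, nor that the radius of equivalence in Section 2.1 is optimal in every regime. The serial dependence problem of [19] is not covered, because its alternatives are not invariant under the rotation $H$.

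## Appendix A: Preliminary lemmas

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^p$. For $g\in L^2(\gamma)$, write $g_j$ for its Hermite component of degree $j$. Put $(a)_l=a(a+1)\cdots(a+l-1)$.

Let $Z$ be a $k\times p$ standard Gaussian matrix, and let $h$ be uniform on $\mathcal S^{k-1}$ and independent of $Z$. Define
$$\mathcal A_kg=\mathrm E[g(Z'h)\mid Z].$$
This operator is a contraction in $L^1$ and in $L^2$.

**Lemma A.1.** *(i) If $g\in L^1(\gamma)$, $|F|\le1$ and $z_1$ is the first row of $Z$, then $|\mathrm E[F(Z'Z)g(z_1)]|\le\|\mathcal A_kg\|_1$.*

*(ii) If $g\in L^2(\gamma)$ is even, then*
$$\|\mathcal A_kg\|_2^2=\sum_{l\ge0}t_l\|g_{2l}\|_2^2,\qquad t_l=\frac{(1/2)_l}{(k/2)_l}.$$
*The sequence $t_l$ is nonincreasing, with $t_1=1/k$ and $t_2\le3/k^2$.*

*Proof.* (i) Left rotations preserve both $Z'Z$ and the law of $Z$. So $z_1$ may be replaced by $Z'h$ in the expectation, and then $g(Z'h)$ by $\mathcal A_kg$.

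(ii) Let $\tilde h$ be an independent copy of $h$. Given $h$ and $\tilde h$, the vectors $Z'h$ and $Z'\tilde h$ are standard Gaussian with cross-covariance $(h'\tilde h)I$. By Mehler's formula,
$$\|\mathcal A_kg\|_2^2=\sum_j\mathrm E[(h'\tilde h)^j]\,\|g_j\|_2^2.$$
Finally, $\mathrm E(h'\tilde h)^{2l}=t_l$. ∎

**Lemma A.2.** *Let $w$ be uniform on $\mathcal S^{p-1}$ and let $\Delta$ be symmetric with zero trace. Put $x=w'\Delta w$ and $\delta^2=\|\Delta\|_{\rm F}^2/p$. Then*
$$\mathrm E[xww']=\frac{2\Delta}{p(p+2)},\qquad \mathrm Ex^2=\frac{2\delta^2}{p+2},\qquad \|x\|_4^2\le\frac{8\delta^2}p.$$

*Proof.* Write $z=\rho w\sim\gamma$, with $\rho=\|z\|$ independent of $w$. We have $\mathrm E[(z'\Delta z)zz']=2\Delta$ and $\mathrm E\rho^4=p(p+2)$, which gives the first two claims. The third follows from $\mathrm E\rho^8\ge p^4$ and
$$\mathrm E(z'\Delta z)^4=12\|\Delta\|_{\rm F}^4+48\operatorname{tr}\Delta^4\le60\|\Delta\|_{\rm F}^4.\qquad∎$$

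We next record a majority vote argument. Split an i.i.d. sample into $K$ disjoint blocks of size $b=\lfloor n/K\rfloor\ge2$. On each block, compute the U-statistic $T$ with a symmetric kernel $\mathsf k$ of mean $a^2$, where $a\ge0$. By Hoeffding's formula,
$$\operatorname{Var}T\le\frac{4\zeta_1}b+\frac{4\zeta_2}{b^2},\qquad \zeta_1=\operatorname{Var}\mathrm E[\mathsf k(U_1,U_2)\mid U_1],\quad \zeta_2=\operatorname{Var}\mathsf k(U_1,U_2). \tag{A.1}$$
Given $a_0>0$, let $\psi=1$ if $T>a_0^2/2$ on at least half of the blocks, and $\psi=0$ otherwise.

**Lemma A.3.** *Assume that $\operatorname{Var}T\le\max(a,a_0)^4/(64e^2)$. If $a\ge a_0$, then $\mathrm P[\psi=0]\le e^{-K}$. If $a\le a_0/2$, then $\mathrm P[\psi=1]\le e^{-K}$.*

*Proof.* In both cases $|a^2-a_0^2/2|\ge\max(a,a_0)^2/4$. By Chebyshev's inequality, each block errs with probability at most $1/(4e^2)$. So at least half of the blocks err with probability at most $2^K(4e^2)^{-K/2}=e^{-K}$. ∎

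**Lemma A.4.** *There is a constant $C_1\ge1$ with the following property. Let $p\ge20$, let $K\ge1$ be an integer with $n\ge C_1K$, and let $r^2\ge C_1Kp/n$. Then there is a sign test $\psi$ with values in $\{0,1\}$ such that, for $V\in\mathcal V_p$,*
$$P_V[\psi]\le e^{-K}\ \text{ if }\|V-I\|_{\rm F}\le r/C_1,\qquad P_V[\psi]\ge1-e^{-K}\ \text{ if }\|V-I\|_{\rm F}\ge r.$$

*Proof.* Use the kernel $(U_1'U_2)^2-1/p$. Its mean is $a^2$, where $a=\|A\|_{\rm F}$, $A=M-I/p$ and $M=\mathrm EU_1U_1'$. Put $d=\|V-I\|_{\rm F}$. We claim that
$$\frac d3\le pa\le Cd,\qquad \operatorname{Var}T\le C\Big(\frac{a^4}b+\frac{a^2}{bp^2}+\frac1{b^2p^2}\Big). \tag{A.2}$$

We may take $V=\operatorname{diag}(\lambda_1,\dots,\lambda_p)$, so that $M$ is diagonal. For $z\sim\gamma$, put $Q=z'Vz$ and
$$g(t)=\mathrm Ee^{-tQ}=\prod_i(1+2t\lambda_i)^{-1/2}.$$
Writing $1/Q=\int_0^\infty e^{-tQ}dt$ gives $M_{ii}=\int_0^\infty\lambda_i(1+2t\lambda_i)^{-1}g(t)\,dt$, a representation used by Dürre, Tyler and Vogel [9]. For $\lambda_i\ne\lambda_j$, it yields
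$$\frac{M_{ii}-M_{jj}}{\lambda_i-\lambda_j}=\int_0^\infty\frac{g(t)\,dt}{(1+2t\lambda_i)(1+2t\lambda_j)}.$$
The integrand lies between $e^{-3pt}$ and $g(t)$. Summing squared differences over $i,j$, we get
$$\frac d{3p}\le a\le d\,\mathrm EQ^{-1}.$$

If $\max_i\lambda_i>p/10$, then $d\ge p/20$ and $1/60\le a\le1$. Since the kernel is bounded by one, (A.2) follows.

Otherwise, concavity of the logarithm gives $g(t)\le(1+tp/5)^{-5}$. Hence, for $1\le j\le4$,
$$\mathrm EQ^{-j}=\frac1{(j-1)!}\int_0^\infty t^{j-1}g(t)\,dt\le Cp^{-j}.$$
In particular, $pa\le Cd$. Next, $d\le3pa$ and $\operatorname{tr}A=0$ imply
$$|\operatorname{tr}VA|\le da\le3pa^2,\qquad\|VA\|_{\rm F}\le a+3pa^2,\qquad\operatorname{tr}V^2\le p+9p^2a^2.$$
Let $\tilde z$ be an independent copy of $z$. By the Cauchy–Schwarz inequality and the equivalence of moments of Gaussian quadratic forms,
$$\zeta_1\le\mathrm E\frac{(z'VAz)^2}{Q^2}\le C\,\frac{(\operatorname{tr}VA)^2+\|VA\|_{\rm F}^2}{p^2}\le C\Big(a^4+\frac{a^2}{p^2}\Big),$$
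$$\zeta_2\le\mathrm E(U_1'U_2)^4\le\{\mathrm E(z'V\tilde z)^8\}^{1/2}\,\mathrm EQ^{-4}\le C\,\frac{(\operatorname{tr}V^2)^2}{p^4}\le C\Big(a^4+\frac1{p^2}\Big).$$
Together with (A.1), this proves (A.2).

Now take $a_0=r/(3p)$. Then $b\ge C_1/2$ and $bpa_0^2\ge C_1/18$. By (A.2), the variance condition of Lemma A.3 holds if $C_1$ is large enough. Moreover, $d\ge r$ implies $a\ge a_0$, and $d\le r/C_1$ implies $a\le a_0/2$ for large $C_1$. Lemma A.3 gives the result. ∎

## Appendix B: Proofs of Theorems 2.1–2.5

**Proof of Theorem 2.1.** Put
$$\Delta=V-I,\qquad\delta=\frac{\|\Delta\|_{\rm F}}{\sqrt p},\qquad\beta=\delta\sqrt{1+n/p}.$$
We must bound the distance by $C\beta$.

Let $Z$ be an $n\times p$ standard Gaussian matrix with rows $z_i=\rho_iw_i$, where $\rho_i=\|z_i\|$. Let $Y$ have rows $y_i=z_i/\sqrt{w_i'Vw_i}$. We may realize the signs as $U_i=V^{1/2}w_i/\sqrt{w_i'Vw_i}$. Then $X^*=HYV^{1/2}$, whereas $HZV^{1/2}$ has law $G_V$.

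Two $n\times p$ matrices with the same cross-product differ by an orthogonal left factor. So the laws of $HY$ and $HZ$ arise from those of $Y'Y$ and $Z'Z$ through the same Markov kernel. Let $\nu$ and $\omega$ be the laws of $y_1y_1'$ and $z_1z_1'$. Write convolutions as products, and let $\|\cdot\|$ be the total variation norm of a signed measure. It suffices to show that $\|\nu^n-\omega^n\|\le C\beta$.

The key step is that the difference made by one row is smoothed out by the Gaussian rows.

**Lemma B.1.** *There is $C_0\ge1$ such that, if $\beta\le1$,*
$$\|(\nu-\omega)\omega^{k-1}\|\le C_0\beta/k\qquad\text{for }1\le k\le n.$$

*Proof of Lemma B.1.* For $z=\rho w$, put $s=\rho^2/2$, $x=w'\Delta w$ and $u=x/(1+x)$. Under $\gamma$, the variable $s$ is Gamma$(p/2)$ and independent of $w$. Given its direction, $y_1$ has the length of a Gaussian vector divided by $\sqrt{1+x}$. Its density with respect to $\gamma$ is therefore
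$$f=(1+x)^{p/2}e^{-xs}.$$
By Lemma A.1(i), the norm to be bounded is at most $\|\mathcal A_k(f-1)\|_1$.

Let $L_l$ be the Laguerre polynomials with parameter $p/2-1$. They are orthogonal for the law of $s$, with $L_1=p/2-s$ and $\mathrm EL_l^2=(p/2)_l/l!$. Their generating function (Szegő [20], Section 5.1) reads
$$f=\sum_{l\ge0}u^lL_l(s)\qquad\text{when }|u|<1.$$

Put $\kappa=\max(1,p/k)$ and $E=\{|x|\le1/(3\sqrt\kappa)\}$. On $E$ we have $|u|\le\frac32|x|\le1/(2\sqrt\kappa)$. Hence
$$f-1=xL_1+(\mathbb 1_Eu-x)L_1+\sum_{l\ge2}\mathbb 1_Eu^lL_l+\mathbb 1_{E^c}(f-1), \tag{B.1}$$
where the series converges in $L^2(\gamma)$.

Let $q(w)$ be bounded and even. Then $q(w)L_l(s)$ is orthogonal to every polynomial in $z$ of degree less than $2l$. For homogeneous polynomials of odd degree, this follows from parity. A homogeneous polynomial of degree $2j<2l$ is $s^j$ times a function of $w$, and $L_l$ is orthogonal to $s^j$. Lemma A.1(ii) thus gives
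$$\|\mathcal A_k(qL_l)\|_2^2\le\frac{(1/2)_l}{(k/2)_l}\,\frac{(p/2)_l}{l!}\,\mathrm Eq^2\le\kappa^l\,\mathrm Eq^2. \tag{B.2}$$

We first bound the last three terms of (B.1).

- We have $|\mathbb 1_Eu-x|\le3\sqrt\kappa\,x^2$ both on $E$ and on $E^c$. By (B.2), the second term contributes at most $3\kappa\|x\|_4^2$.
- For $l\ge2$, we have $\kappa^l\,\mathrm E[\mathbb 1_Eu^{2l}]\le4^{2-l}(3/2)^4\kappa^2\,\mathrm Ex^4$. By (B.2), the series contributes at most $\frac92\kappa\|x\|_4^2$.
- Since $\mathrm E[f\mid w]=1$, the last term has $L^1$ norm at most $2\,\mathrm P[E^c]\le18\kappa\,\mathrm Ex^2$.

By Lemma A.2, these three contributions total at most $C\kappa\delta^2/p$.

It remains to treat $g=xL_1$. This function is even and centered, and $\|g\|_2^2=(p/2)\mathrm Ex^2\le\delta^2$. Since $\mathrm E[\rho^2L_1]=-p$, Lemma A.2 gives
$$\mathrm E[g\,zz']=-\frac{2\Delta}{p+2}.$$
Therefore $\|g_2\|_2^2=\frac12\|\mathrm E[g\,zz']\|_{\rm F}^2\le2\delta^2/p$. By Lemma A.1(ii),
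$$\|\mathcal A_kg\|_2^2\le t_1\|g_2\|_2^2+t_2\|g\|_2^2\le\frac{2\delta^2}{kp}+\frac{3\delta^2}{k^2}.$$

As $k\kappa/p\le1+k/p$, we conclude that
$$k\,\|\mathcal A_k(f-1)\|_1\le\sqrt3\,\delta\sqrt{1+k/p}+C\delta^2(1+k/p)\le\sqrt3\,\beta+C\beta^2.\qquad∎$$

We return to the theorem. It is trivial if $\beta>1/(8C_0)$, so assume that $\beta\le1/(8C_0)$. We show by induction that
$$D_k:=\|\nu^k-\omega^k\|\le4C_0\beta\qquad\text{for }1\le k\le n.$$
The case $k=1$ follows from Lemma B.1. For $k\ge2$, put $i=\lfloor k/2\rfloor$ and $j=k-i$. Then
$$\nu^k-\omega^k=(\nu^i-\omega^i)\omega^j+(\nu^j-\omega^j)\omega^i+(\nu^i-\omega^i)(\nu^j-\omega^j).$$
Replacing one factor at a time and using Lemma B.1,
$$\|(\nu^i-\omega^i)\omega^j\|\le i\,\|(\nu-\omega)\omega^j\|\le\frac{i}{j+1}\,C_0\beta\le C_0\beta.$$
The second term obeys the same bound, because $j\le i+1$. Hence
$$D_k\le2C_0\beta+D_iD_j\le2C_0\beta+16C_0^2\beta^2\le4C_0\beta.\qquad∎$$

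**Proof of Theorem 2.2.** We may assume that $\alpha m>1$ and that $m$ exceeds an absolute constant. Otherwise $\phi^S=0$ satisfies (2.2) for a suitable $C$.

Put $K=\lceil\log m\rceil$ and $r^2=C_1Kp/n$. Take $\psi$ from Lemma A.4 and define $\phi^S$ by (2.3). Since $X^*\sim G_I$ under $P_I$,
$$P_I[\phi^S]\le\frac1m+\Big(1-\frac1{\alpha m}\Big)\alpha=\alpha.$$

If $\|V-I\|_{\rm F}\ge r$, then $P_V[\phi^S]\ge P_V[\psi]\ge1-1/m$, and (2.2) holds.

If $\|V-I\|_{\rm F}<r$, we use $\phi^S\ge\mathrm E[\phi(X^*)\mid U]-1/(\alpha m)$. By Theorem 2.1,
$$|\mathrm E\phi(X^*)-G_V[\phi]|\le C\,\frac{r\sqrt{n+p}}p=C\sqrt{C_1K\Big(\frac1p+\frac1n\Big)}\le C\sqrt{\frac{\log m}m}.\qquad∎$$

**Proof of Theorem 2.3.** For any prior on $\mathcal V_p$, the quantity $\Gamma_{n,p}$ is at least the best average power of a Gaussian test minus the best average power of a sign test. We choose a prior in each case.

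(i) Identify the symmetric matrices of trace zero isometrically with $\mathbb R^D$, where $D=(p-1)(p+2)/2\ge p^2/2$. Consider the alternatives $V=I+\sqrt{2/n}\,\theta$ with $\theta\in\mathbb R^D$.

For fixed $p$, both models are smooth at $I$. The sign density is $(\det V)^{-1/2}(u'V^{-1}u)^{-p/2}$ with respect to the uniform law. The scores in direction $\Delta$ are $z'\Delta z/2$ in the Gaussian model and $p\,u'\Delta u/2$ in the sign model. Their variances are $\|\Delta\|_{\rm F}^2/2$ and $q^2\|\Delta\|_{\rm F}^2/2$, where $q^2=p/(p+2)$. By local asymptotic normality (van der Vaart [21], Chapter 7), the likelihood ratios converge jointly in law to those of the experiments $\mathcal N(\theta,I_D)$ and $\mathcal N(q\theta,I_D)$, respectively.

Given unit vectors $\theta_1,\dots,\theta_M$, let $B(\tau)$ be the best level-$\alpha$ power for testing $\mathcal N(0,I_D)$ against $M^{-1}\sum_j\mathcal N(\tau\theta_j,I_D)$. The function $B$ is nondecreasing, since a stronger signal can be degraded by rescaling and adding noise.

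The Neyman–Pearson power for a likelihood ratio $L$ is $\inf_{0\le c\le1/\alpha}\{c\alpha+1-\mathrm E_0\min(L,c)\}$. It is therefore continuous under weak convergence of $L$, and
$$\liminf_{n\to\infty}\Gamma_{n,p}\ge B(\tau)-B(q\tau)\qquad\text{for all }\tau>0. \tag{B.3}$$
For $M=1$ the right side is positive. So it suffices to consider large $p$.

Choose $\varepsilon>0$ with $2\varepsilon+\sqrt{3\varepsilon}\le(1-\alpha)/2$. Put $s=\Phi^{-1}(1-\varepsilon)$, and choose $c_0>0$ with $\exp(c_0^4)\le1+\varepsilon/2$. Let
$$t=c_0\sqrt p,\qquad M=\lceil e^{t^2/2}\rceil,\qquad\tau_1=t-s-1,\qquad\tau_2=t+s.$$
Denote the observation by $\xi$. Whatever the $\theta_j$, the test that rejects when $\max_j\theta_j'\xi>t$ has level at most $1/t\le\alpha$. Its power at $\tau_2$ is at least $\Phi(s)$. Hence $B(\tau_2)\ge1-\varepsilon$.

Now draw the $\theta_j$ independently and uniformly on $\mathcal S^{D-1}$, and let $\xi\sim\mathcal N(0,I_D)$. Put
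$$L=\frac1M\sum_j\exp(\tau_1\theta_j'\xi-\tau_1^2/2).$$
Let $\tilde L$ be the same sum restricted to the indices with $\theta_j'\xi\le\tau_1+s$. Then $\mathrm E(L-\tilde L)=\varepsilon$ and $\mathrm E\tilde L=1-\varepsilon$. For large $p$,
$$\mathrm E\tilde L^2\le\mathrm Ee^{\tau_1^2\theta_1'\theta_2}+M^{-1}e^{\tau_1^2/2+\tau_1s}\le e^{\tau_1^4/(2D)}+e^{1/2-t}\le1+\varepsilon.$$
Thus $\mathrm E(\tilde L-1)^2\le3\varepsilon$, and $\mathrm E|L-1|\le\varepsilon+\sqrt{3\varepsilon}$. For some choice of the $\theta_j$ we therefore have $B(\tau_1)\le\alpha+\varepsilon+\sqrt{3\varepsilon}$, so that
$$B(\tau_2)-B(\tau_1)\ge(1-\alpha)/2.$$

Since $\log(1/q)\ge1/(p+2)$ and $\log(\tau_2/\tau_1)=O(p^{-1/2})$, we have $q^J\tau_2\le\tau_1$ for some $J=O(\sqrt p)$. Here the implied constants depend on $\alpha$ only. One of the $J$ differences $B(q^j\tau_2)-B(q^{j+1}\tau_2)$, $0\le j<J$, is then at least $(1-\alpha)/(2J)$. By (B.3), this proves (i).

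(ii) Let $k=\lfloor p/2\rfloor$, and let $V$ be $p/k$ times a uniformly distributed orthogonal projection of rank $k$. The Gram matrix $S=XX'$ is Wishart$_n(p,I)$ under the null, and $p/k$ times Wishart$_n(k,I)$ under the alternative.

Consider the $N=n(n+1)/2$ variables $(S_{ii}-p)/\sqrt{2p}$ and $S_{ij}/\sqrt p$, $i<j$. As $p\to\infty$, they converge in law to $\mathcal N(0,I_N)$ under the null and to $\mathcal N(0,2I_N)$ under the alternative. Their sum of squares gives a level-$\alpha$ test whose power tends to
$$\pi_N=\mathrm P[2\chi^2_N>\chi^2_{N,1-\alpha}].$$

For the signs, both the null law and the mixture are invariant under rotations of $\mathbb R^p$. So $UU'$ is sufficient for the testing problem. Its off-diagonal entries have density proportional to $(\det UU')^{(p-n-1)/2}$ under the null, and the same density with $k$ in place of $p$ under the alternative (Muirhead [16], Section 5.1).

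After multiplication of these entries by $\sqrt p$, the densities converge pointwise to those of $\mathcal N(0,I_{N-n})$ and $\mathcal N(0,2I_{N-n})$. By Scheffé's lemma, the best power of a sign test tends to $\pi_{N-n}$. Finally, $\pi_{N-n}<\pi_N$ by uniqueness in the Neyman–Pearson lemma.

(iii) Take a positive definite $V\ne I$ in $\mathcal V_p$, so that $A=I-V^{-1}$ is indefinite. The almost surely unique most powerful Gaussian test rejects for large $\sum_i\|X_i\|^2U_i'AU_i$. On the event $\{U_1'AU_1>0>U_2'AU_2\}$, which has positive probability, its decision depends on the lengths. The most powerful sign test is therefore strictly less powerful.

For the last assertion, sufficiency follows from Theorem 2.2. If $\min(n,p)$ does not tend to infinity, one of (i)–(iii) applies along a subsequence. ∎

**Proof of Theorem 2.4.** As before, we may assume that $m$ is large and that $\alpha m>1$. Differentiating the Poisson mixture representation of the noncentral chi-square law with respect to $\mu$ gives
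$$\mathrm E_\mu U_1=\mu\,\mathrm E\big[\{\chi^2_{p+2}(\|\mu\|^2)\}^{-1/2}\big].$$
By Jensen's inequality, $\mathrm E_\mu U_1=c\mu$ with $c\ge(p+2+\|\mu\|^2)^{-1/2}$.

The density of $\rho_1U_1$ with respect to $\gamma$, at a point with direction $u$, is $\mathrm E\exp(\rho_1\mu'u-\|\mu\|^2/2)$. By Jensen's inequality, its logarithm is at least $(\mathrm E\rho_1)\mu'u-\|\mu\|^2/2$. The Gaussian Poincaré inequality gives $\operatorname{Var}\rho_1\le1$, so $\mathrm E\rho_1\ge\sqrt{p-1}$. Hence the Kullback–Leibler divergence satisfies
$$\mathrm{KL}\big(\mathcal N(\mu,I)\,\|\,\mathcal L(\rho_1U_1)\big)\le\|\mu\|^2\Big(1-\sqrt{\frac{p-1}{p+2+\|\mu\|^2}}\Big)\le\frac{\|\mu\|^2(3+\|\mu\|^2)}p. \tag{B.4}$$

For screening, use the kernel $U_1'U_2$. Its mean is $a^2=\|\mathrm E_\mu U_1\|^2\ge\|\mu\|^2/(p+2+\|\mu\|^2)$. For every unit vector $v$, the Poincaré inequality gives
$$\operatorname{Var}(v'U_1)\le\mathrm E_\mu\|X_1\|^{-2}\le\frac1{p-2}\le\frac3p.$$
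Thus $\zeta_1\le3a^2/p$ and $\zeta_2=2\zeta_1+\operatorname{tr}\{(\operatorname{Cov}U_1)^2\}\le9/p$. By (A.1),
$$\operatorname{Var}T\le C\Big(\frac{a^2}{bp}+\frac1{b^2p}\Big).$$

Take $K=\lceil\log m\rceil$, $a_0^2=C_2K/(n\sqrt p)$ and $r^2=4pa_0^2$. Since $b\sqrt p\,a_0^2\ge C_2/2$, Lemma A.3 applies when $C_2$ is large enough. For large $m$ we have $r^2\le2p$, so $\|\mu\|\ge r$ implies $a\ge a_0$. The resulting test $\psi$ has level at most $1/m$, and power at least $1-1/m$ when $\|\mu\|\ge r$.

Define $\phi^S$ by (2.3), with $H$ omitted from (2.1). Its level is at most $\alpha$, as before. For $\|\mu\|<r$, Pinsker's inequality and (B.4) bound the squared total variation distance between $\operatorname{diag}(\rho_1,\dots,\rho_n)U$ and the Gaussian sample by
$$\frac{nr^2(3+r^2)}{2p}\le C\Big(\frac K{\sqrt p}+\frac{K^2}n\Big)\le\frac{CK}{\sqrt m}.$$
We conclude as in the proof of Theorem 2.2. ∎

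**Proof of Theorem 2.5.** Choose $\varepsilon_n\to0$ so slowly that $\varepsilon_n^2m\to\infty$ and (2.4) holds with $\varepsilon=\varepsilon_n/C_1$. Put
$$r=\frac{\varepsilon_np}{\sqrt{n+p}},\qquad K=\Big\lfloor\frac{\varepsilon_n^2m}{2C_1}\Big\rfloor.$$
Then $K\to\infty$ and $nr^2/p\ge\varepsilon_n^2m/2\ge C_1K$. So Lemma A.4 provides a test $\psi$ for all large $n$.

Let $\tilde U$ consist of the signs of the vectors $\hat V^{-1/2}U_i$. Given $\hat V$, it has law $P_{\tilde V}$. Form $\tilde X^*$ from $\tilde U$ as in (2.1), and reject with probability
$$\max\big\{\psi(\tilde U),\ \phi_n(\tilde X^*\hat V^{1/2})\big\}.$$

Condition on $\hat V$. If $\|\tilde V-I\|_{\rm F}\ge r$, the test rejects with probability at least $1-e^{-K}$. Otherwise, by Theorem 2.1, the law of $\tilde X^*\hat V^{1/2}$ is within $C\varepsilon_n$ of that of a Gaussian sample whose covariance matrix is a positive multiple of $V$. By scale invariance, $\phi_n$ then rejects with probability within $C\varepsilon_n$ of $G_V[\phi_n]$. This proves the assertion on power.

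Under $\mathcal H_n$, the event $\|\tilde V-I\|_{\rm F}\le r/C_1$ has probability $1-o(1)$, uniformly in $V$. On this event, the conditional rejection probability is at most $e^{-K}+\alpha+C\varepsilon_n$. ∎
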